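# Fine boundary regularity for nonlinear nonlocal operators of mixed order and growth in $C^{1,\gamma}$ domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ solve the Dirichlet problem for a finite sum of operators $(-\Delta)^{\sigma_j}_{p_j}$, with arbitrary $p_j\in(1,\infty)$ and $\sigma_j\in(0,1)$, and let $s=\max_j\sigma_j$. We prove that $u\in C^s(\mathbb R^N)$ and $u/d^s\in C^\alpha(\overline\Omega)$ in every bounded $C^{1,\gamma}$ domain, for every right-hand side in $L^r$ with $r>N/s$. The theorem also covers Orlicz growth and distributional data. For $\gamma<1$ it is new even for the fractional $p$-Laplacian.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded domain and $d(x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega)$. We consider $\mathcal Lu=f$ in $\Omega$, with $u=0$ outside $\Omega$. *Fine boundary regularity* means Hölder continuity of $u/d^s$ on $\overline\Omega$.

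### Previous results

* **Linear operators.** Ros-Oton and Serra proved fine boundary regularity for $(-\Delta)^s$ in $C^{1,1}$ domains [RS1], and for stable operators in $C^{1,\gamma}$ domains [RS2].
* **The fractional $p$-Laplacian.** For $C^{1,1}$ domains and bounded $f$, it is due to Iannizzotto, Mosconi and Squassina [IMS2] for $p\ge2$, and to Iannizzotto and Mosconi [IM1] for $p<2$. The recent paper [IM2] allows $f\in L^r$ with $r>N/s$, still in $C^{1,1}$ domains.
* **Rougher domains.** In flat Reifenberg domains, Byun, Kim and Song [BKS] obtain Hölder estimates with every exponent below $s$. Nyström [N] proves Hölder continuity of quotients of two positive fractional $p$-harmonic functions for $2\le p<2/(1-s)$. These results do not give the rate $d^s$.
* **The operator $(-\Delta)^s_p+(-\Delta)^s_q$.** Dhanya, Jana, Kumar and Tiwari [DJKT, Theorem 1.1] prove fine boundary regularity when $\Omega$ is $C^{1,1}$, $2\le p\le q$, $f\in L^\infty$, and either $f\ge0$ or $s<1/q$.
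* **Different orders, or Orlicz growth.** For two orders, exponents at least $2$, bounded $f$ and $C^{1,1}$ domains, Giacomoni, Kumar and Sreenadh [GKS1, GKS2] obtain every global Hölder exponent below $s$, and $s$ itself in some cases. Global Hölder continuity for the fractional $g$-Laplacian with convex $g$ is proved in [FSV]. I know of no fine boundary regularity result for either of these nonlinear classes.

### The result

Fix $1<p\le2\le q<\infty$. Let $\mathcal G$ be the class of odd continuous functions $g:\mathbb R\to\mathbb R$ that are positive and $C^1$ on $(0,\infty)$ and satisfy
$$(p-1)g(t)\le tg'(t)\le(q-1)g(t)\qquad(t>0).$$
It contains $|t|^{m-2}t$ for $p\le m\le q$. It is closed under sums and under $g\mapsto ag(b\,\cdot)$ for $a,b>0$.

Fix $k\ge0$, orders $1>s=s_0>s_1>\dots>s_k>0$, and $g_0,\dots,g_k\in\mathcal G$. Write $\delta u=u(x)-u(y)$ and $d\mu=|x-y|^{-N}dx\,dy$. Set
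$$A_i(r,t)=r^{-s_i}g_i(r^{-s_i}t),\qquad A=\sum_{i=0}^kA_i,$$
$$\mathcal E(u,\varphi)=\iint A(|x-y|,\delta u)\,\delta\varphi\,d\mu,\qquad E(u)=\mathcal E(u,u),\qquad[\varphi]_\vartheta=\iint\frac{|\delta\varphi|}{|x-y|^\vartheta}\,d\mu .$$
Since $|A(r,t)t'|\le tA(r,t)+t'A(r,t')$, the integral $\mathcal E(u,\varphi)$ converges absolutely when $E(u)$ and $E(\varphi)$ are finite. Let $X(\Omega)$ be the space of functions that vanish a.e. outside $\Omega$ and have $E(u)<\infty$.

**Theorem 1.** *Let $\Omega$ be a bounded $C^{1,\gamma}$ domain, $0<\gamma\le1$, and let $0<\theta<s$. Suppose that $u\in X(\Omega)$ satisfies*
$$|\mathcal E(u,\varphi)|\le K[\varphi]_\theta\qquad\text{for all bounded }\varphi\in X(\Omega).\tag{1.1}$$
*Then*
$$\|u\|_{C^s(\mathbb R^N)}+\|u/d^s\|_{C^\alpha(\overline\Omega)}\le C.$$
*Here $\alpha>0$ depends only on $N,p,q,s_0,\dots,s_k,\theta,\gamma$, and $C$ depends in addition on $\Omega$, $K$ and the numbers $g_i(1)$.*

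**Corollary 2.** *Let $\Omega$ be as above. Take finitely many $p_j\in(1,\infty)$ and $\sigma_j\in(0,1)$, and put $s=\max_j\sigma_j$. Let $u\in\bigcap_jW_0^{\sigma_j,p_j}(\Omega)$ be a weak solution of*
$$\sum_j(-\Delta)^{\sigma_j}_{p_j}u=f\quad\text{in }\Omega .$$
*Assume that $f\in L^r(\Omega)$ for some $r>N/s$, or that $d^\theta f\in L^\infty(\Omega)$ for some $\theta\in(0,s)$. Then $u\in C^s(\mathbb R^N)$ and $u/d^s\in C^\alpha(\overline\Omega)$, with bounds depending on $f$ only through the corresponding norm.*

*Proof.* Group the terms of equal order. We may assume $r<\infty$, and in the first case we put $\theta=N/r$. In both cases $\int_{B_\rho(x)\cap\Omega}|f|\le C\rho^{N-\theta}$ for all balls. Lemma 3(a) below then gives (1.1). ∎

Compared with [DJKT], Corollary 2 removes the alternative "$f\ge0$ or $s<1/q$", the restriction to exponents at least $2$, and the equality of the orders. It also admits unbounded data and $C^{1,\gamma}$ domains. For a single fractional $p$-Laplacian, Theorem 1 extends the $C^s$ and fine regularity theorems of [IM2] to $C^{1,\gamma}$ domains and to all data satisfying (1.1). As in those papers, the exponent $\alpha$ is not explicit.

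The condition $r>N/s$ is sharp. For $(-\Delta)^s$ in the unit ball, $N\ge2$, the Green function divided by $d(x)^s$ tends to $c(1-|y|^2)^s|y-z|^{-N}$ as $x\to z\in\partial B_1$. This function is not in $L^{N/(N-s)}$. By duality and Fatou's lemma, $u/d^s$ is unbounded for some nonnegative $f\in L^{N/s}$.

### Method and credits

The proof is self-contained and has two main tools. The first is an approximate comparison principle, in which the data, the lower-order terms and the non-flatness of the boundary cost only a power of the scale. The second is a barrier estimate based on monotonicity, which treats singular and degenerate growth together.

Several ideas come from earlier work.

* Trapping the solution between multiples of a profile is Krylov's method, as adapted in [RS1, IMS2].
* Making a barrier strict by changing it far away is taken from [IMS1, IMS2].
* The De Giorgi argument uses the nonlocal "good term" as in [C].
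* Proving an almost optimal estimate first, and then working on a short range of scales, is familiar from local problems [AM]. A bootstrap in the Hölder exponent also appears in [IM2].
* Section 7 is a variant of the Ishii–Lions doubling argument; compare [BT].

## 2. Preliminaries

Constants $c,C$ are *structural* if they depend only on $N,p,q,s_i,\theta,\gamma$. Constants $C_D$ may also depend on $\Omega$, $K$ and the $g_i(1)$. The phrase "$R$ small" refers to a threshold with the same dependence as $C_D$.

For $g\in\mathcal G$ we have $g'(t)\asymp g(t)/t$. Integration gives
$$\min(\lambda^{p-1},\lambda^{q-1})\,g(t)\le g(\lambda t)\le\max(\lambda^{p-1},\lambda^{q-1})\,g(t)\qquad(\lambda,t>0),\tag{2.1}$$
$$|g(\lambda t)-g(\lambda t')|\le C|g(t)-g(t')|\qquad(1\le\lambda\le2),\tag{2.2}$$
$$c_\Lambda g(1)|t-t'|^{q-1}\le|g(t)-g(t')|\le C_\Lambda g(1)|t-t'|^{p-1}\qquad(|t|,|t'|\le\Lambda).\tag{2.3}$$
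We use (2.1) without comment.

Let $\bar d$ be the signed distance to $\partial\Omega$, positive in $\Omega$, and let $\nu_z$ be the inner normal at $z\in\partial\Omega$. The local graph representation of $\partial\Omega$ gives
$$|\bar d(x)-(x-z)\cdot\nu_z|\le C_D|x-z|^{1+\gamma}\qquad(x\in\mathbb R^N,\ z\in\partial\Omega),\tag{2.4}$$
$$|B_r(z)\setminus\Omega|\ge\tfrac14|B_r|\qquad(z\notin\Omega,\ r\text{ small}).\tag{2.5}$$

**Scaling.** Put $a_i=g_i(1)$, and call $A$ *normalized* if $\sum_ia_i=1$. For $R,H>0$, $u_0\in\mathbb R$ and an orthogonal matrix $O$, let
$$v(x)=\pm\frac{u(x_0+ROx)-u_0}{H},\qquad U=\{x:x_0+ROx\in\Omega\}.\tag{2.6}$$
The function $\tilde A(r,t)=A(Rr,Ht)/A(R,H)$ has the same form as $A$, with $\tilde g_i(t)=A_i(R,Ht)/A(R,H)$, and it is normalized. A change of variables turns (1.1) into
$$|\tilde{\mathcal E}(v,\varphi)|\le\frac{KR^{s-\theta}}{g_0(HR^{-s})}\,\tilde a_0\,[\varphi]_\theta\qquad\text{for bounded }\varphi\in X(U).\tag{2.7}$$
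In particular, we may and do assume $\operatorname{diam}\Omega\le1$.

**Lemma 3.** *Let $0<\vartheta<1$, $\varphi\in L^1(\mathbb R^N)$ and $S=\{\varphi\ne0\}$. The constants below may depend on $\vartheta$.*

*(a) If $\int_{B_\rho(x)}|f|\le K'\rho^{N-\vartheta}$ for all balls, then $\int|f\varphi|\le CK'[\varphi]_\vartheta$. In particular, $\int|\varphi|\le C|S|^{\vartheta/N}[\varphi]_\vartheta$.*

*(b) If $S$ lies in a ball of radius $4$, $\vartheta<s_i$ and $T>0$, then $[\varphi]_\vartheta\le C\big(T|S|+E(\varphi)/g_i(T)\big)$.*

*(c) Let $\epsilon>0$ and $|\{\phi>t_0\}|<\infty$. If $\int(\phi-t)_+\le B|\{\phi>t\}|^{1+\epsilon}$ for all $t\ge t_0$, then $\phi\le t_0+(1+1/\epsilon)B|\{\phi>t_0\}|^\epsilon$ a.e.*

*Proof.* (a) Telescoping the averages of $\varphi$ over the balls $B_{2^j}(x)$ gives, for a.e. $x$,
$$|\varphi(x)|\le C\sum_{j\in\mathbb Z}2^{-2jN}\iint_{B_{2^j}(x)^2}|\varphi(y)-\varphi(z)|\,dy\,dz .$$
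Integrate against $|f|$. A pair $(y,z)$ receives weight at most $CK'\sum_{2^{j+1}>|y-z|}2^{-j(N+\vartheta)}\le CK'|y-z|^{-N-\vartheta}$. For the last claim take $f=1_S$.

(b) We have $\|\varphi\|_1\le C\iint_{8<|x-y|<9}|\delta\varphi|\,d\mu$. So it suffices to bound the part of $[\varphi]_\vartheta$ where $|x-y|<9$. With $\tau=|\delta\varphi||x-y|^{-s_i}$, the integrand there is $|x-y|^{s_i-\vartheta}\tau$. Now use $\tau\le T1_{\{\delta\varphi\neq0\}}+\tau g_i(\tau)/g_i(T)$.

(c) The function $y(t)=\int(\phi-t)_+$ satisfies $y\le B(-y')^{1+\epsilon}$. Integrate this inequality over the interval where $y>0$. ∎

**Boundedness.** For $t\ge0$, test (1.1) with $\varphi=\min((u-t)_+,n)$. This gives $E(\varphi)\le\mathcal E(u,\varphi)\le K[\varphi]_\theta$. Lemma 3(b), with $i=0$ and $T$ large, gives $[\varphi]_\theta\le C_D|\{u>t\}|$. Apply (a), let $n\to\infty$, and apply (c). The same argument works for $-u$, so
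$$\|u\|_\infty\le C_D.\tag{2.8}$$

**Lemma 4.** *Let $A$ be normalized and $\Lambda\ge1$. Suppose that $E(v)<\infty$, that $v\ge0$ in $B_4$, and that*
$$\operatorname{Tail}(v):=\int_{|y|>4}A(|y|,v_-(y))\,|y|^{-N}dy\le\Lambda .$$
*Let $w\le\Lambda$ be $\Lambda$-Lipschitz with $w\le0$ outside $B_3$. Put $\varphi=(w-v)_+1_{B_4}$ and $S=\{\varphi>0\}$. Then $E(\varphi)<\infty$. If moreover $\mathcal E(v,\varphi)\ge-a_0[\varphi]_\theta$, then*
$$E(\varphi)+\Big(\int\varphi\Big)\int_{B_4}A\big(1,(v-\Lambda)_+\big)\le C_\Lambda|S|.$$

*Proof.* We have $0\le\varphi\le\Lambda$ and $S\subset B_3$. On $B_4^2$ we have $|\delta\varphi|\le|\delta v|+\Lambda r$, where $r=|x-y|$. Hence $E(\varphi)<\infty$.

Let $x,y\in B_4$ with $\delta\varphi>0$. Then $x\in S$ and $-\delta v\ge\delta\varphi-\Lambda r$. Considering separately the cases $\delta\varphi\ge2\Lambda r$ and $\delta\varphi<2\Lambda r$, we get
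$$A(r,-\delta v)\,\delta\varphi\ge cA(r,\delta\varphi)\,\delta\varphi-C_\Lambda r^{1-s}.$$
If $x\in S$ and $v(y)>\Lambda$, then $\varphi(y)=0$ and $v(x)<\Lambda$. In that case the left side is also at least $c\,\varphi(x)A(1,v(y)-\Lambda)$.

For $x\in S$ and $y\notin B_4$, we have $r\ge|y|/4$ and $\delta v\le\Lambda+v_-(y)$. These pairs contribute at most $C_\Lambda|S|$ to each of $\mathcal E(v,\varphi)$ and $E(\varphi)$. Altogether,
$$cE(\varphi)+c\Big(\int\varphi\Big)\int_{B_4}A(1,(v-\Lambda)_+)\le C_\Lambda|S|-\mathcal E(v,\varphi)\le C_\Lambda|S|+a_0[\varphi]_\theta .$$
By Lemma 3(b), $a_0[\varphi]_\theta\le CT|S|+CT^{1-p}E(\varphi)$ for $T\ge1$. Choose $T$ large. ∎

**Lemma 5.** *There is a structural $T\ge2$ with the following property. Let $A$ be normalized, $E(v)<\infty$, $v\ge0$ in $B_4$, $\operatorname{Tail}(v)\le1$, and $|\{v\ge T\}\cap B_4|\ge|B_1|/4$. Suppose that $\mathcal E(v,\varphi)\ge-a_0[\varphi]_\theta$ for all bounded $\varphi\ge0$ of finite energy that vanish outside $B_3\cap\{v<1\}$. Then $v\ge1/2$ a.e. in $B_1$.*

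*Proof.* For $t\ge0$, apply Lemma 4 with $\Lambda=1$ and $w=\min(1,2-|x|)-t$. Call the resulting function $\varphi_t$, so that $\varphi_t=(\varphi_0-t)_+$, and put $S_t=\{\varphi_0>t\}$. We obtain
$$E(\varphi_t)\le C|S_t|,\qquad|S_{1/4}|\le4\int\varphi_0\le C(T-1)^{1-p}.$$
Some $a_i$ is at least $1/(k+1)$. So Lemma 3(a),(b) with $\vartheta=s_k/2$ give $\int\varphi_t\le C|S_t|^{1+\vartheta/N}$. By Lemma 3(c), $\varphi_0\le\frac14+C|S_{1/4}|^{\vartheta/N}$, which is at most $\frac12$ for $T$ large. ∎

## 3. Frames and approximate comparison

Put
$$\kappa=\tfrac14\min\{s-\theta,\ s-s_1,\ \gamma\},\qquad\kappa_0=\kappa/q,$$
omitting $s-s_1$ if $k=0$.

A **frame** is a rescaling (2.6) with $x_0\in\overline\Omega$, $R$ small and $H=MR^b$, such that
$$0<b\le s,\qquad1\le M\le R^{-\kappa_0},\qquad|v(x)|\le(1+|x|)^b\ \text{ in }\mathbb R^N.$$
It is a **boundary frame** if also $x_0\in\partial\Omega$, $u_0=0$ and $Oe_N=\nu_{x_0}$.

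If $s_i<b$, then
$$\frac{\tilde g_i(R^{s_i-b})}{\tilde a_0}=\frac{R^{s-s_i}g_i(M)}{g_0(MR^{b-s})}\le C_DR^{4\kappa}M^{q-1}\le R^\kappa .$$
When working in a frame we drop the tildes. By (2.7) and the last display,
$$|\mathcal E(v,\varphi)|\le R^\kappa a_0[\varphi]_\theta\quad\text{for bounded }\varphi\in X(U),\qquad a_i\le R^\kappa a_0\quad\text{if }s_i<b.\tag{3.1}$$

The function $v$ is constant outside $U\subset\overline B_{1/R}$. Thus $1+|v(y)|\le C_r\min(|x-y|,1/R)^b$ when $|x|\le10$ and $|x-y|\ge r$. If $s_i<b$, this bound is at most $C_r|x-y|^{s_i}R^{s_i-b}$. Hence, for such $x$ and $y$,
$$A_i(|x-y|,1+|v(y)|)\le C_r|x-y|^{-s_i}\cdot\begin{cases}1,&s_i\ge b,\\R^\kappa,&s_i<b.\end{cases}\tag{3.2}$$
In a boundary frame, (2.4) shows that the signed distance of $U$ satisfies
$$|\bar d_U(y)-y_N|\le R^{2\kappa}|y|^{1+\gamma}.\tag{3.3}$$

**Proposition 6.** *There is a structural $\beta\in(0,s)$ such that, in every frame,*
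$$[v]_{C^\beta(B_{10})}\le C,\qquad a_0\iint_{B_{10}^2}\frac{|\delta v|}{|x-y|^\vartheta}\,d\mu\le C_\vartheta\quad(0<\vartheta<s).$$

*Proof.* Fix $x_1\in B_{10}$, and note that $|v|\le15$ in $B_4(x_1)$. Let $v_\infty$ be the value of $v$ outside $U$. Put $r_j=4^{-j}$ and $\omega_j=60\cdot4^{-j\beta}$. We construct nested intervals $[m_j^-,m_j^+]$ of length $\omega_j$ that contain the essential range of $v$ on $B_{4r_j}(x_1)$.

We will first choose $j_0$ large and then $\beta\le s_k/2$ small. If $4^{j_0\beta}\le2$, the intervals centered at $0$ work for $j\le j_0$.

Suppose the intervals are constructed up to some $j\ge j_0$. Put $h=\omega_j/(2T)$, with $T$ from Lemma 5, and let $V$ be either of the functions
$$\frac{v(x_1+r_j\,\cdot)-m_j^-}{h},\qquad\frac{m_j^+-v(x_1+r_j\,\cdot)}{h}.$$
They are nonnegative in $B_4$ and their sum is $2T$. We check the hypotheses of Lemma 5 for one of them, with the correspondingly rescaled $A$.

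*The equation.* If $j_0$ is large, then $h\ge r_j^{s_k}\ge r_j^s$. By (3.1), the fraction in (2.7) for this second rescaling is therefore at most $1$.

*The tail.* By (3.2), the region $|y|\ge4/r_j$ contributes at most $C/A(r_j,h)\le Cr_j^{s_k}$ to $\operatorname{Tail}(V)$. This is at most $1/2$ for $j_0$ large. For $4\le|y|<4/r_j$, nestedness gives $V_-(y)\le2T(|y|^\beta-1)$. By (2.1) and dominated convergence, this region contributes at most $1/2$ for $\beta$ small, uniformly over all normalized $A$.

*The measure condition.* If $B_{3r_j}(x_1)\subset U$, choose $V$ so that $V\ge T$ on at least half of $B_4$. Otherwise, (2.5) gives $|B_{4r_j}(x_1)\setminus U|\ge|B_{r_j}|/4$, and we choose $V$ so that $V\ge T$ wherever $v=v_\infty$. In both cases the test functions in Lemma 5 vanish outside the rescaled domain.

Lemma 5 now shows that the range of $v$ on $B_{r_j}(x_1)$ lies in a subinterval of length $\omega_j(1-\frac1{4T})$. This is at most $\omega_{j+1}$ for $\beta$ small. The Hölder estimate follows.

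For the second estimate, put $\ell=0$ if $B_4(x_1)\subset U$, and $\ell=v_\infty$ otherwise. Apply Lemma 4 to $15\pm v(x_1+\cdot)$ with $w=(15\pm\ell)\min(1,3-|x|)$. The two resulting functions $\varphi$ are admissible, and they equal $(v(x_1+\cdot)-\ell)_\mp$ on $B_2$. Thus $E(\varphi)\le C$, and $a_0[\varphi]_\vartheta\le C_\vartheta$ by Lemma 3(b). Cover $B_{10}$ by finitely many unit balls; pairs with $|x-y|\ge1$ are controlled by the bound on $|v|$. ∎

By (2.8), the choice $b=\kappa_0/2$, $M=R^{-\kappa_0}$, $u_0=0$ gives a frame at every point of $\overline\Omega$. Hence **$u$ is continuous on $\mathbb R^N$**.

In a frame, put $A^\sharp=\sum_{s_i\ge b}A_i$. By (3.1), $\sum_{s_i\ge b}a_i\ge1/2$. Define
$$L_\varepsilon w(x)=\int_{|x-y|>\varepsilon}A^\sharp\big(|x-y|,w(x)-w(y)\big)\,\frac{dy}{|x-y|^N}.$$
We write "$Lw\le\Gamma$ in $D$" if $(L_\varepsilon w-\Gamma)_+\to0$ in $L^1(D)$ as $\varepsilon\to0$.

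**Proposition 7 (approximate comparison).** *In a frame, let $B=B_r(x_1)\subset B_{10}$, and let $V=v+\Sigma$ for a constant $\Sigma$ with $|\Sigma|\le\Lambda$. Let $w\in W^{1,1}(B)$ satisfy $\|w\|_{C^s(B)}\le\Lambda$. Put $\tilde w=w$ in $B$ and $\tilde w=V$ outside $B$. Suppose that*
$$D:=\{x\in B:w>V\}\subset U\cap B_{r/2}(x_1),\qquad L\tilde w\le-\Gamma<0\ \text{ in }D .$$
*Then $V\ge w-C_{r,\Lambda}(R^\kappa/\Gamma)^{\beta/(N+\beta)}$ in $B$.*

*Proof.* Constants may depend on $r$ and $\Lambda$. On $B^2$ we have $A(|x-y|,\delta w)\,\delta w\le C|\delta w||x-y|^{-s}$. This is $\mu$-integrable because $w\in W^{1,1}(B)$. So $\varphi=(w-V)_+1_B$ is a bounded element of $X(U)$. By Proposition 6, $\|\varphi\|_{C^\beta(\mathbb R^N)}\le C$ and $a_0[\varphi]_\vartheta\le C$ for $\vartheta=\theta,s_1,\dots,s_k$.

On $B^2$, the inequality $\delta\varphi>0$ implies $\delta w>\delta v$. By (3.1) and monotonicity,
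$$-CR^\kappa\le\mathcal E(v,\varphi)\le\iint_{B^2}A(|x-y|,\delta w)\,\delta\varphi\,d\mu+2\iint_{D\times B^c}A\big(|x-y|,w(x)-V(y)\big)\varphi(x)\,d\mu .$$
By (3.1) and (3.2), each term with $s_i<b$ contributes at most $Ca_i[\varphi]_{s_i}+CR^\kappa\le CR^\kappa$ to the right side. The remaining terms add up to
$$\lim_{\varepsilon\to0}2\int\varphi\,L_\varepsilon\tilde w\le-2\Gamma\int\varphi .$$
Thus $\int\varphi\le CR^\kappa/\Gamma$. Finally, the Hölder bound gives $\int\varphi\ge c(\sup\varphi)^{1+N/\beta}$. ∎

If $w$ is defined on all of $\mathbb R^N$ with $|w(y)|\le C(1+|y|)^b$, then for $x\in D$ and $\varepsilon<r/2$ we have $L_\varepsilon\tilde w(x)=L_\varepsilon w(x)+J(x)$, where
$$J(x)=\int_{B^c}\Big[A^\sharp\big(|x-y|,w(x)-V(y)\big)-A^\sharp\big(|x-y|,w(x)-w(y)\big)\Big]\frac{dy}{|x-y|^N}.\tag{3.4}$$
The integrand is nonpositive wherever $V(y)\ge w(y)$.

## 4. Barriers

In this section $g\in\mathcal G$, $\sigma\in\{s_0,\dots,s_k\}$, and
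$$L^{g,\sigma}_\varepsilon w(x)=\int_{|z|>\varepsilon}g\Big(\frac{w(x)-w(x+z)}{|z|^\sigma}\Big)\frac{dz}{|z|^{N+\sigma}} .$$

**Lemma 8.** *Let $F$ be monotone with $|F|\le H\rho^\sigma$ on $[-4\rho,4\rho]$. Let $\frac12\le|\xi|\le2$, and let $e$ be measurable with $|e(z)|\le h\le2\rho$ for $|z|\le\rho$. Then*
$$\int_{\rho/2<|z|\le\rho}\Big|g\Big(\frac{F(\xi\cdot z+e(z))}{|z|^\sigma}\Big)-g\Big(\frac{F(\xi\cdot z)}{|z|^\sigma}\Big)\Big|\frac{dz}{|z|^{N+\sigma}}\le Cg(H)\,h\,\rho^{-1-\sigma}.$$

*Proof.* The function $\Psi=g(\rho^{-\sigma}F)$ is monotone and bounded by $g(H)$. By (2.2), the integrand is at most $C\rho^{-N-\sigma}|\Psi(\xi\cdot z+h)-\Psi(\xi\cdot z-h)|$. Integrating first in the directions orthogonal to $\xi$, we bound the integral by
$$C\rho^{-1-\sigma}\Big|\int_{-2\rho}^{2\rho}\big(\Psi(t+h)-\Psi(t-h)\big)dt\Big|\le C\rho^{-1-\sigma}\cdot4h\,g(H).\qquad∎$$

We record one consequence. Suppose that $a=|\nabla w(x)|>0$ and that
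$$|w(x+z)-w(x)-\nabla w(x)\cdot z|\le a|z|^2/\rho_0\qquad\text{for }|z|\le\rho_0\le1.$$
Apply Lemma 8 on dyadic shells with $F(t)=-at$ and $h=\rho^2/\rho_0$. The linear part integrates to zero by oddness, so
$$\Big|\int_{\varepsilon<|z|<r}g\Big(\frac{w(x)-w(x+z)}{|z|^\sigma}\Big)\frac{dz}{|z|^{N+\sigma}}\Big|\le C\,\frac{g(a)}{\rho_0}\,r^{1-\sigma}\qquad(r\le\rho_0).\tag{4.1}$$

**Lemma 9.** *Let $\psi(x)=t_0>0$, $\frac12\le|\xi|\le2$ and $0\le\eta\le2$. Suppose that $|\psi(x+z)-t_0-\xi\cdot z|\le\eta\min(|z|,|z|^2)$ for all $z$. Then*
$$|L^{g,\sigma}_\varepsilon(\psi_+^\sigma)(x)|\le Cg(1)\Big(\eta+t_0^{-\sigma}\min(1,\varepsilon/t_0)^{1-\sigma}\Big).$$

*Proof.* Apply Lemma 8 with $F(t)=t_0^\sigma-(t_0+t)_+^\sigma$, which satisfies $|F(t)|\le|t|^\sigma$. Replacing $\psi(x+z)$ by $t_0+\xi\cdot z$ then costs at most
$$Cg(1)\,\eta\sum_{\rho\in2^{\mathbb Z}}\min(\rho^{-\sigma},\rho^{1-\sigma})\le Cg(1)\,\eta .$$

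It remains to treat affine $\psi$. Integrate along the lines through $x$, and on the line with direction $\omega$ rescale by $|\xi\cdot\omega|/t_0$. This replaces $g$ by $g(|\xi\cdot\omega|^\sigma\,\cdot)\in\mathcal G$ and reduces the claim to
$$|I(\varepsilon)|\le Cg(1)\min(1,\varepsilon)^{1-\sigma},\qquad I(\varepsilon)=\int_{|y-1|>\varepsilon}g\Big(\frac{1-y_+^\sigma}{|1-y|^\sigma}\Big)\frac{dy}{|1-y|^{1+\sigma}} .$$
This expresses the known fact that $y_+^\sigma$ is a solution on the half-line (compare [IMS1, FSV]). We include a proof.

The argument of $g$ is bounded by $1$, which settles the case $\varepsilon\ge\frac12$. Let $\varepsilon<\frac12$, and put $G(t)=\int_0^tg$ and $\tau(y)=(1-y^\sigma)/(1-y)^\sigma$. Then
$$\tau'(y)=\sigma(1-y^{\sigma-1})(1-y)^{-1-\sigma}.$$
The half-line $y<0$ contributes $G(1)/\sigma$. Substitute $y\mapsto1/y$ on $(\frac1{1-\varepsilon},\infty)$. This interval and $(0,1-\varepsilon)$ together contribute
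$$\frac1\sigma\int_0^{1-\varepsilon}g(\tau)\tau'\,dy=\frac{G(\tau(1-\varepsilon))-G(1)}\sigma ,$$
and $0\le\tau(1-\varepsilon)\le\varepsilon^{1-\sigma}$. The remaining interval $(1+\varepsilon,\frac1{1-\varepsilon})$ has length at most $2\varepsilon^2$, so it contributes at most $2g(1)\varepsilon^{1-\sigma}$ in absolute value. ∎

In all our applications $\psi^{-\sigma}$ is integrable on the set in question. The last term in Lemma 9 then tends to $0$ in $L^1$.

**Lemma 10.** *There is $W\in C^s(\mathbb R^N)\cap W^{1,1}_{\rm loc}$ such that*

* *$-1\le W\le(1-|x|)_+^s$ everywhere;*
* *$W=(1-|x|)_+^s$ for $\frac12\le|x|\le2$, and $W=-1$ for $|x|\ge3$;*
* *$L^{g,s}W\le Cg(1)$ in $\mathbb R^N$, in the $L^1$ sense above, for every $g\in\mathcal G$.*

*Proof.* Fix an integer $n\ge2$ with $n(p-1)\ge1$. Let $h_1$ be smooth, with $0\le h_1\le1$, $h_1=0$ on $[0,\frac14]$ and $h_1=1$ on $[\frac12,1]$. Put $h(t)=(s(1-t)^{s-1})^{1/n}h_1(t)$ for $t<1$. For $t\ge1$, let $h$ be a nonnegative function in $C_c^\infty(2,3)$ with $\int_2^3h^n=1$. Then $W(x)=\int_{|x|}^1h^n$ has the stated regularity and the first two properties.

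Suppose $\frac34\le|x|\le\frac32$. The bounded functions $W$ and $(1-|\cdot|)_+^s$ agree in $B_{1/4}(x)$, so it suffices to consider the latter. If $|x|<1$, use Lemma 9 with $\psi=1-|\cdot|$ and $\eta=2$. If $|x|\ge1$, then $x$ is a minimum point and the integrand is nonpositive.

For all other $x$, put $\lambda=h(|x|)$, so that $|\nabla W(x)|=\lambda^n$. For $|z|\le\frac18$,
$$|\nabla W(x+z)|\le C(\lambda+|z|)^n,\qquad|D^2W(x+z)|\le C(\lambda+|z|)^{n-1}.$$
If $\lambda>0$, then (4.1) applies with $\rho_0=c\lambda\le\frac18$. So the region $|z|<c\lambda$ contributes at most $Cg(\lambda^n)/\lambda\le Cg(1)$. For $c\lambda\le|z|\le\frac18$ we have $|W(x+z)-W(x)|\le C|z|^{n+1}$, so the integrand is at most $Cg(1)|z|^{1-s-N}$. The region $|z|>\frac18$ contributes at most $Cg(1)$. ∎

## 5. Almost optimal decay

**Proposition 11.** *For each $\chi\in(0,s)$ we have $|u|\le C_{D,\chi}\,d^{s-\chi}$.*

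*Proof.* Suppose that $|u|\le C_Dd^{b_0}$ in $\Omega$ for some $b_0\in[0,s)$. By (2.8), this holds for $b_0=0$. Put $b=\min(s,b_0+\kappa_0/2)$ and $b_1=(b_0+b)/2$. We prove the same bound with exponent $b_1$; under iteration the exponents converge to $s$. Constants in this proof may depend on $b_0$.

For $t>0$, let $Q=\max_{\overline\Omega}|u|/(d+t)^{b_1}$, attained at $x^*$. We must bound $Q$ independently of $t$, so suppose that $Q$ is very large.

Put $R=d(x^*)+t$. Then $Q\le C_DR^{b_0-b_1}$, so $R$ is as small as we please. Also $M=QR^{b_1-b}$ satisfies $1\le M\le C_DR^{-\kappa_0/2}\le R^{-\kappa_0}$. We therefore obtain a boundary frame at a boundary point nearest to $x^*$. With $\tau=t/R$, $\bar x=(1-\tau)e_N$ and a suitable sign,
$$v(\bar x)=-1,\qquad|v|\le(\bar d_U+\tau)^{b_1}\ \text{ in }U,\qquad v=0\ \text{ outside }U .$$

Let $\ell(y)=1+\frac{b_1}b(y_N-\bar x_N)$. By concavity and (3.3), $(\bar d_U+\tau)^{b_1/b}\le\ell+R^{2\kappa}|y|^{1+\gamma}$ in $U$. Hence
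$$V:=v+R^{\kappa b}\ge-\ell_+^b\quad\text{in }B_Y,\qquad Y=R^{-\kappa/2}.$$

By Proposition 6, there is a structural $r\le\frac14$ such that $v\le-\frac12$ in $B=B_r(\bar x)$. In particular $B\subset U$. Take a standard cutoff $\zeta\in C_c^\infty(B_{r/2}(\bar x))$ with $0\le\zeta\le1$ and $\zeta(\bar x)=1$. For small $\eta>0$, put
$$\psi=\ell-\eta\zeta,\qquad w=-\psi_+^b .$$
Then $\frac12\le\psi\le2$ in $B$, and $D=\{w>V\}\cap B\subset B_{r/2}(\bar x)$.

Fix $x\in B$ and an index $i$ with $s_i\ge b$. Concavity of the power $b/s_i$ gives, with equality at $x$,
$$\psi_+^b\le\lambda\,\hat\psi_+^{s_i},\qquad\hat\psi=\frac b{b_1}\Big(\psi+\big(\tfrac{s_i}b-1\big)\psi(x)\Big),$$
for a number $\lambda\in(0,2]$. Here $\hat\psi(x)\ge\frac12$ and $\nabla\hat\psi=e_N-\frac b{b_1}\eta\nabla\zeta$. Thus $-\lambda\hat\psi_+^{s_i}$ touches $w$ from below at $x$. Lemma 9, applied with $g_i(\lambda\,\cdot)$ and summed over $i$, gives $Lw\le C\eta$ in $B$.

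Next we estimate (3.4). Put $c_1=(1-b_1/b)/2$. By (3.3), the ball $B_{c_1/4}(-c_1e_N/2)$ lies outside $U$. On this ball $\ell\ge c_1$, so $V-w\ge c_1^b$. By (2.3), the ball contributes at most $-c$ to $J(x)$. The rest of $B_Y\setminus B$ contributes at most $0$, and $B_Y^c$ contributes at most $CY^{-b}$.

Fix $\eta$ small. Then $L\tilde w\le-c/2$ in $D$ for $R$ small, and Proposition 7 gives
$$-1+R^{\kappa b}=V(\bar x)\ge-(1-\eta)^b-CR^{\kappa\beta/(N+\beta)} .$$
This is false for $R$ small. Hence $Q\le C_D$. ∎

## 6. The boundary expansion

Put $P(x)=(x_N)_+^s$ and $\kappa_1=\kappa\beta/(4qN)$.

**Proposition 12 (one-sided improvement).** *There is a structural $c_*\in(0,1)$ such that the following holds in every boundary frame with $b=s$ and $R$ small. Let*
$$|m|\le2,\qquad R^{\kappa_1}\le\lambda\le2,\qquad0\le\Sigma\le1,\qquad Y\ge16,\qquad Y^{-s}\le c_*\lambda^{q-1}.$$
*Suppose that $V=v+\Sigma$ satisfies*

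1. *$V\ge mP$ in $B_{16}$;*
2. *$V(y)\ge(m-c_*\lambda|y|^{s/q})P(y)$ in $B_Y\setminus B_{16}$;*
3. *$V\ge(m+\lambda)P$ on a set $Z\subset B_1(12e_N)$ with $|Z|\ge|B_1|/2$.*

*Then $V\ge(m+c_*\lambda)P-R^{\kappa_1}$ in $B_{1/2}$.*

*Proof.* Here $A^\sharp=A_0$. Write $g=g_0$, so that $\frac12\le g(1)\le1$. By hypothesis 1, only points with $x_N>0$ need attention.

Replace $V$ by $V+R^{\kappa s}$; this preserves hypotheses 1–3. We apply Proposition 7 in $B=B_{10}$ to barriers satisfying $w\le4P$ and $|w(y)|\le C(1+|y|)^s$. On $B\setminus U$, (3.3) gives $w\le CR^{2\kappa s}\le V$, so $D\subset U$.

In both cases below we show that $D\subset B_5$ and that
$$L\tilde w\le-c\lambda^{q-1}\quad\text{in }D.\tag{6.1}$$
The total error is then $R^{\kappa s}+C(R^\kappa\lambda^{1-q})^{\beta/(N+\beta)}$, which is at most $R^{\kappa_1}$ for $R$ small. In both cases the region $|y|\ge Y$ contributes at most $CY^{-s}\le Cc_*\lambda^{q-1}$ to (3.4).

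A structural constant $\eta\le\frac14$ will be fixed in Case 1. We always require $c_*\le\eta/32$.

**Case 1: $|m|\le\eta\lambda/16$.** Fix $\bar x=(\bar x',\bar x_N)\in B_{1/2}$ with $\bar x_N>0$, and let
$$w=\eta\lambda\,W\big(\cdot-(\bar x',1)\big).$$
Outside $B_5$, $w$ equals its minimum value $-\eta\lambda$. Since $V\ge-\eta\lambda$ in $B_{16}$, we get $D\subset B_5$. Lemma 10 gives $Lw\le Cg(\eta\lambda)\le C\eta^{p-1}g(\lambda)$.

Let $x\in D$. The subtracted term in (3.4) is nonnegative, and we discard it. On $Z$ we have $w(x)-V(y)\le-\lambda/4$, so $Z$ contributes at most $-cg(\lambda)$. On the rest of $B_Y\setminus B$ we have $w(x)-V(y)\le3\eta\lambda|y|^{s+s/q}$. This region contributes at most
$$C\eta^{p-1}g(\lambda)\int_{|y|>10}|y|^{s(q-1)/q-s-N}dy\le C\eta^{p-1}g(\lambda).$$
Since $g(\lambda)\ge c\lambda^{q-1}$, we obtain $L\tilde w\le(C\eta^{p-1}+Cc_*-c)\,g(\lambda)$. Fixing $\eta$ small gives (6.1). The conclusion at $\bar x$ follows, because
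$$w(\bar x)=\eta\lambda P(\bar x)\ge(m+c_*\lambda)P(\bar x).$$

**Case 2: $|m|>\eta\lambda/16$.** Put $\hat\lambda=\eta\lambda/(16|m|)<1$. Fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. For a small structural $\eta'>0$, let
$$t=\eta'\hat\lambda\operatorname{sgn}m,\qquad w=m\big(x_N(1+t\zeta)\big)_+^s .$$
Then $w=mP$ outside $B_1^+=B_1\cap\{x_N>0\}$, so $D\subset B_1^+$. Lemma 9 gives $Lw\le C\eta'\hat\lambda\,g(|m|)$ in $B_1^+$. We now estimate (3.4) for $x\in D$.

For $y\in Z$ we have
$$V(y)-w(y)\ge|m|\hat\lambda,\qquad(11^s-2^s)|m|\le|w(x)-w(y)|\le13^s|m|.$$
At arguments of size comparable to $|m|$, the derivative $g'$ is comparable to $g(|m|)/|m|$. So $Z$ contributes at most $-c\hat\lambda g(|m|)$. The rest of $B_{16}\setminus B$ contributes at most $0$.

Cover $B_Y\setminus B_{16}$ by dyadic shells $\rho/2<|x-y|\le\rho$ with $\rho\ge16$. On the part of $B_Y\setminus B_{16}$ in such a shell,
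$$V\ge(m-|m|\epsilon_\rho)P,\qquad\epsilon_\rho=32(c_*/\eta)\hat\lambda\rho^{s/q}.$$
Suppose first that $\epsilon_\rho$ is below a small structural constant. The lower bound then equals $m\big((1\mp\epsilon_\rho)^{1/s}y_N\big)_+^s$. Apply Lemma 8 with $F(\tau)=w(x)-m(x_N+\tau)_+^s$, $\xi=e_N$, $H=C|m|$ and $h=C\epsilon_\rho\rho$. It bounds the contribution of the shell by $Cg(|m|)\epsilon_\rho\rho^{-s}$. For larger $\epsilon_\rho$, (2.1) gives the bound $Cg(|m|)\epsilon_\rho^{q-1}\rho^{-s}$ directly.

Since $q\ge2$ and $32c_*\hat\lambda/\eta\le1$, the sum over all shells is at most $C(c_*/\eta)\hat\lambda g(|m|)$. Altogether,
$$L\tilde w\le\big(C\eta'+Cc_*/\eta-c\big)\hat\lambda g(|m|)+Cc_*\lambda^{q-1}.$$
Moreover $\hat\lambda g(|m|)\ge c(\hat\lambda|m|)^{q-1}=c(\eta\lambda/16)^{q-1}$. Choosing first $\eta'$ and then $c_*$ small gives (6.1).

In $B_{1/2}$ we have $w=m(1+t)^sP\ge(m+c\eta\eta'\lambda)P$. Decreasing $c_*$ once more finishes the proof. ∎

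**Proposition 13.** *There is a structural $\alpha_2\in(0,\min(s,\gamma))$ with the following property. For each $z\in\partial\Omega$ there is a number $a(z)$, with $|a(z)|\le C_D$, such that*
$$\big|u(x)-a(z)\big((x-z)\cdot\nu_z\big)_+^s\big|\le C_D|x-z|^{s+\alpha_2}\qquad(x\in\mathbb R^N).$$
*In particular, $|u|\le C_Dd^s$.*

*Proof.* Take coordinates with $z=0$ and $\nu_z=e_N$. Let $\varrho=1/32$, and fix $j_0$ with $\varrho^{j_0s/2}\le c_*$. Then fix $\alpha_1\in(0,\frac s{2q}]$ so small that
$$\varrho^{j_0\alpha_1}\ge\tfrac12,\qquad\varrho^{\alpha_1}\ge1-\tfrac{c_*}2,\qquad2\big((2t)^{\alpha_1}-1\big)\le c_*t^{s/q}\quad\text{for all }t\ge1 .$$
Put $\tau=\kappa_1/2$ and $\chi=\tau\alpha_1/6$.

Let $R$ be small and $M=R^{-3\chi}$. Proposition 11 gives
$$|u|\le C_DR^{-2\chi}(d+R^2)^s\le M(d+R^2)^s.\tag{6.2}$$
Let $R_j=\varrho^jR$, and let $n$ be the last index with $R_n\ge r:=R^{1+\tau}$. Since $r\ge R^2$ and $3\chi\le\kappa_0$, the functions $\pm u(R_j\,\cdot)/(MR_j^s)$ are boundary frames with $b=s$ for all $j\le n$. By (2.4) and (6.2),
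$$|u|/M\le P+R^{s(1+\kappa)}\le P+R^{s+\kappa_1}\quad\text{in }B_{16R}.\tag{6.3}$$

Put
$$\omega_j=4\varrho^{j\alpha_1},\qquad\Sigma_j=R^{s+\kappa_1}+\sum_{l<j}R_l^{s+\kappa_1}\le CR^{s+\kappa_1}.$$
We claim that for $j\le n$ there are nested intervals $[m_j^-,m_j^+]\subset[-2,2]$ of length $\omega_j$ such that
$$m_j^-P-\Sigma_j\le u/M\le m_j^+P+\Sigma_j\quad\text{in }B_{16R_j}.\tag{6.4}$$
For $j\le j_0$, the intervals centered at $0$ work, by (6.3).

Assume the claim up to some $j$ with $j_0\le j<n$. Put
$$\lambda=\omega_j/2,\qquad\Sigma=\Sigma_jR_j^{-s},\qquad Y=16\varrho^{-j}.$$
These numbers satisfy
$$\lambda\ge R^\tau\ge R_j^{\kappa_1},\qquad\Sigma\le CR^\tau\le1,\qquad Y^{-s}\le c_*\varrho^{js/2}\le c_*\lambda^{q-1}.$$
Let $v=u(R_j\,\cdot)/(MR_j^s)$. One of the inequalities $v\ge(m_j^-+\lambda)P$ and $-v\ge(-m_j^++\lambda)P$ holds on at least half of $B_1(12e_N)$. By symmetry, assume it is the first. Then hypotheses 1 and 3 of Proposition 12 hold with $m=m_j^-$.

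To check hypothesis 2, let $16\le|y|<Y$, and choose $l<j$ with $16R_{l+1}\le R_j|y|<16R_l$. By (6.4), $v(y)+\Sigma\ge m_l^-P(y)$. By nestedness,
$$m_j^--m_l^-\le\omega_l-\omega_j\le2\lambda\big((2|y|)^{\alpha_1}-1\big)\le c_*\lambda|y|^{s/q}.$$
So Proposition 12 applies, and gives $u/M\ge(m_j^-+c_*\lambda)P-\Sigma_{j+1}$ in $B_{R_j/2}=B_{16R_{j+1}}$. Since $\omega_j-c_*\lambda\le\omega_{j+1}$, the claim follows.

Now use (6.4) with $j=n$, and put $a_r=Mm_n^-$ and $\alpha_2=\tau\alpha_1/4$. Then
$$\sup_{B_r}|u-a_rP|\le M(\omega_nr^s+\Sigma_n)\le Cr^sR^{\tau\alpha_1-3\chi}\le Cr^{s+\alpha_2}.$$
Since $R$ was arbitrary, such a number $a_r$ exists for every small $r$. For $r/2\le r'\le r$, evaluation at $re_N/4$ gives $|a_r-a_{r'}|\le Cr^{\alpha_2}$. Hence $a_r$ has a limit $a(z)$ as $r\to0$, and $|a_r-a(z)|\le Cr^{\alpha_2}$. This proves the expansion near $z$.

Taking one fixed small $r$ and using (2.8) bounds $a(z)$. The expansion away from $z$ then also follows from (2.8). Finally, choosing $z$ nearest to $x$ gives $|u(x)|\le C_Dd(x)^s$. ∎

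## 7. Proof of Theorem 1

### The $C^s$ estimate

Suppose that $|u(x)-u(y)|\le C_D|x-y|^{b_0}$ for some $b_0\in[0,s)$. By (2.8), this holds for $b_0=0$. We prove the same bound with exponent $b=\min(s,b_0+\kappa_0/2)$. Finitely many steps then reach $s$.

For $t>0$, let
$$M=\max_{x,y}\frac{u(x)-u(y)}{(|x-y|+t)^b},$$
attained at $(x^*,y^*)$. We must bound $M$ independently of $t$, so suppose that $M$ is very large.

Put $R=|x^*-y^*|+t$. Then $M\le C_DR^{b_0-b}$, so $R$ is small and $M\le R^{-\kappa_0}$. Proposition 13 gives $MR^s\le C_D(d(y^*)+R)^s$. Hence $d(y^*)\ge3R$ and $d(x^*)\ge2R$.

Put $e=(x^*-y^*)/R$ and $\tau=1-|e|$, and define
$$v(z)=\frac{u(y^*+Rz)-u(y^*)}{MR^b},\qquad\hat v(z)=\frac{u(x^*)-u(x^*-Rz)}{MR^b}=1-v(e-z).$$
Both functions vanish at $0$, equal $1$ at $e$, and have increments bounded by $(|x-y|+\tau)^b$. So both are frames, with the same $A$ and with $B_1$ inside the rescaled domain. Proposition 6 gives $|e|\ge c$. Both functions lie above
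$$w_1(z)=1-(|e-z|+\tau)^b,$$
and $w_1(0)=0$.

*One of the two far-field integrals is negative.* The function
$$\Theta(z)=v(z)+\hat v(-z)=1+v(z)-v(z+e)$$
is nonnegative and satisfies $\Theta(z)+\Theta(z+e)\ge2-2^s$. Taking $z\in B_1(3e_N)$, we see that $\Theta\ge1-2^{s-1}$ on a subset of $B_5\setminus B_1$ of measure at least $|B_1|/2$.

For $r\le1$, put $I_r(v)=\int_{|z|>r}A^\sharp(|z|,-v(z))|z|^{-N}dz$. By monotonicity and (2.3),
$$I_r(v)+I_r(\hat v)=-\int_{|z|>r}\big[A^\sharp(|z|,\Theta-v)-A^\sharp(|z|,-v)\big]\frac{dz}{|z|^N}\le-2c_2,\tag{7.1}$$
with $c_2>0$ independent of $r$.

*The barrier.* In $B_{|e|/2}$ we have $c\le|\nabla w_1|\le C$ and $|D^2w_1|\le C$. Let $B=B_r$ and $r'<r/2$. Let $w=w_1+\eta\zeta$, where $\zeta\in C_c^\infty(B_{r'})$ is a standard cutoff with $\zeta(0)=1$. Take $\eta\in(0,r')$ so small, depending on $r'$, that the derivative bounds for $w_1$ hold for $w$ up to a factor $2$.

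For $x\in B_{r'}$ and $r$ small, (4.1) bounds the part of $L_\varepsilon\tilde w(x)$ coming from $B_{r-r'}(x)$ by $Cr^{1-s}$. Fix $r$ so that this is at most $c_2/4$. By (7.1), after exchanging $v$ and $\hat v$ if necessary, $I_r(v)\le-c_2$.

Take $V=v$ in Proposition 7. Then $D\subset B_{r'}$. For $x\in D$, the region $B\setminus B_{r-r'}(x)$ contributes at most $C_rr'$ to $L_\varepsilon\tilde w(x)$. The region $B^c$ contributes
$$\int_{|y|>r}A^\sharp\big(|x-y|,w(x)-v(y)\big)\frac{dy}{|x-y|^N}\le I_r(v)+C_r(r')^{p-1}.$$
Here we used (2.3), the bound $|x|+|w(x)|\le Cr'$, and $|v(y)|\le(1+|y|)^b$.

Fix $r'$ so small that $L\tilde w\le-c_2/2$ in $D$, and then fix $\eta$. None of these choices depends on $R$ or $t$. Proposition 7 gives
$$0=v(0)\ge\eta-CR^{\kappa\beta/(N+\beta)},$$
which is false for $R$ small. Hence $M\le C_D$, and we conclude that $\|u\|_{C^s(\mathbb R^N)}\le C_D$.

### The quotient

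Let $z,z'\in\partial\Omega$ with $r=|z-z'|$ small, and put $x=z+r\nu_z$. Applying (2.4) at $z$ and at $z'$ gives $|(x-z')\cdot\nu_{z'}-r|\le C_Dr^{1+\gamma}$. Comparing the two expansions of Proposition 13 at $x$, we get
$$|a(z)-a(z')|\le C_D|z-z'|^{\alpha_2}.$$
Since $a$ is bounded, this holds for all $z,z'\in\partial\Omega$.

Write $Q=u/d^s$. If $z$ is a boundary point nearest to $x\in\Omega$, then $(x-z)\cdot\nu_z=d(x)$, so $|Q(x)-a(z)|\le C_Dd(x)^{\alpha_2}$. For $x,y\in\Omega$ and $h=|x-y|\le1$, it follows that
$$|Q(x)-Q(y)|\le C_D\big(d(x)+h\big)^{\alpha_2}.$$
If $d(x)\le2\sqrt h$, the right side is at most $C_Dh^{\alpha_2/2}$. If $d(x)>2\sqrt h$, the $C^s$ estimate and the boundedness of $Q$ give
$$|Q(x)-Q(y)|\le\frac{|u(x)-u(y)|+|Q(y)|\,|d(x)^s-d(y)^s|}{d(x)^s}\le C_Dh^{s/2}.$$
This proves Theorem 1 with $\alpha=\alpha_2/2$. ∎

## References

[AM] E. Acerbi, G. Mingione, *Regularity results for a class of functionals with non-standard growth*, Arch. Ration. Mech. Anal. 156 (2001).

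[BKS] S.-S. Byun, K. Kim, K. Song, *Nonlinear nonlocal equations in Reifenberg flat domains*, preprint; see also the account in [N, §1].

[BT] A. Biswas, E. Topp, *Lipschitz regularity of fractional $p$-Laplacian*, arXiv:2504.09457.

[C] M. Cozzi, *Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes*, J. Funct. Anal. 272 (2017).

[DJKT] R. Dhanya, R. Jana, U. Kumar, S. Tiwari, *Fine boundary regularity for the fractional $(p,q)$-Laplacian*, arXiv:2406.07995.

[FSV] J. Fernández Bonder, A. Salort, H. Vivas, *Interior and up to the boundary regularity for the fractional $g$-Laplacian: the convex case*, arXiv:2008.05543.

[GKS1] J. Giacomoni, D. Kumar, K. Sreenadh, *Interior and boundary regularity results for strongly nonhomogeneous $p,q$-fractional problems*, arXiv:2102.06080.

[GKS2] J. Giacomoni, D. Kumar, K. Sreenadh, *A note on the global regularity results for strongly nonhomogeneous $p,q$-fractional problems and applications*, arXiv:2202.02546.

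[IM1] A. Iannizzotto, S. Mosconi, *Fine boundary regularity for the singular fractional $p$-Laplacian*, arXiv:2402.02448.

[IM2] A. Iannizzotto, S. Mosconi, *On boundary regularity for the fractional $p$-Laplacian with unbounded reactions*, arXiv:2607.28436.

[IMS1] A. Iannizzotto, S. Mosconi, M. Squassina, *Global Hölder regularity for the fractional $p$-Laplacian*, arXiv:1411.2956.

[IMS2] A. Iannizzotto, S. Mosconi, M. Squassina, *Fine boundary regularity for the degenerate fractional $p$-Laplacian*, arXiv:1807.09497.

[N] K. Nyström, *Boundary Harnack inequalities for the fractional $p$-Laplacian in Reifenberg flat domains*, arXiv:2610.21689.

[RS1] X. Ros-Oton, J. Serra, *The Dirichlet problem for the fractional Laplacian: regularity up to the boundary*, J. Math. Pures Appl. 101 (2014).

[RS2] X. Ros-Oton, J. Serra, *Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains*, arXiv:1512.07171.
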